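\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\mf}{\mathbf}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bp}{\boldsymbol{\psi}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}

\begin{document}

\title[The Riemann problem for mixed hyperbolic-elliptic systems]{The Riemann problem for mixed hyperbolic-elliptic systems of continuum mechanics, and applications to phase transitions and to the MHD equations}
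\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Riemann problem, with data of any size, for the equations of plane waves in a thermoelastic medium. The strain may have any number of components and the internal energy need not be convex. The system may therefore change type, and the data may lie in the elliptic region. Apart from smoothness and positivity of the temperature, we assume only growth conditions. The solution is a limit of self-similar solutions with physical viscosity, and its moving discontinuities are resolved by viscous traveling waves. The result covers anisotropic solids with multi-well energies, non-isothermal van der Waals fluids, and ideal magnetohydrodynamics including vacuum. The profile equation is singular along the particle path through the origin. We desingularize it by the method that Bianchini and Spinolo developed for doubly characteristic boundary layers.
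\end{abstract}

\maketitle

\section{Introduction and main results}
This paper concerns the system
\be\label{e:cl}
\mf u_t=\mf v_x,\qquad \mf v_t=\bs_x,\qquad E_t=(\bs\cdot\mf v)_x,\qquad E:=e(\mf u,s)+\tfrac12|\mf v|^2,
\eq
which governs plane waves in a continuum, in Lagrangian coordinates. The strain $\mf u$ ranges over an open set $\D\subseteq\R^d$, the velocity $\mf v$ over $\R^d$ and the entropy $s$ over $\R$. The material is described by its internal energy $e$, which determines the stress $\bs:=\nabla_{\mf u}e$ and the temperature $\theta:=\partial_s e$. The Riemann problem asks for a solution depending only on $\xi=x/t$, with $s_t\ge0$ and
\be\label{e:data}
(\mf u,\mf v,s)(0,x)=(\mf u_\pm,\mf v_\pm,s_\pm)\quad\text{for }\pm x>0 .
\eq
The characteristic speeds of~\eqref{e:cl} are $0$ and the square roots of the eigenvalues of $D^2_{\mf u}e$. They may coincide, and some are imaginary wherever $e$ fails to be convex in $\mf u$. The latter is typical of materials that can change phase.

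The general theory of the Riemann problem, due to Lax~\cite{Lax}, Liu~\cite{Liu}, Tzavaras~\cite{Tz96} and Bianchini~\cite{Bianchini}, requires strict hyperbolicity and close data; see also~\cite{Dafermos}. Sever~\cite{Sever} allows large data, for strictly hyperbolic, genuinely nonlinear systems with a convex entropy. Systems that change type have been studied mostly in the isothermal case with $d=1$, where wave curves can be read off the graph of the stress. We mention James~\cite{James}, Shearer~\cite{Shearer}, Pego~\cite{Pego}, Slemrod~\cite{Slemrod}, Fan~\cite{Fan}, and Krej\v{c}\'{\i} and Stra\v{s}kraba~\cite{KS}. For $d=1$ with the energy equation, see Menikoff and Plohr~\cite{MP} on thermodynamically stable materials and Hattori~\cite{Hattori} on the van der Waals fluid. For $d\ge2$ there are constructions for particular energies, such as those of strings~\cite{KK}, of isotropic or weakly anisotropic solids~\cite{Garaizar,KuS}, and of magnetohydrodynamics (MHD)~\cite{Gogosov,TY}. We know of no existence theorem for a general non-convex energy when $d\ge2$, even in the isothermal case, nor for the full system when $d=1$. We prove such a theorem for every $d$.

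Following Dafermos~\cite{Daf73}, we add a viscosity proportional to $t$, which preserves self-similarity. The viscosity is the physical one, in the sense that it acts only through the stress:
\be\label{e:visc}
\mf u_t=\mf v_x,\qquad \mf v_t=\bt_x,\qquad E_t=(\bt\cdot\mf v)_x,\qquad \bt:=\bs+\ee t\,\mf B(\mf u,s)\mf v_x .
\eq
Here $\mf B$ is a positive definite $d\times d$ matrix. Approximations of this kind were used for systems of two equations by Tzavaras~\cite{Tz95}, Andreianov~\cite{Andreianov}, Joseph and LeFloch~\cite{JL}, and recently LeFloch and Pascual-de-Zulueta~\cite{LP}. Those works exploit the piecewise monotonicity of scalar profiles, which has no counterpart for $d\ge2$.

There are two obstacles. The first is that self-similar solutions of~\eqref{e:visc} satisfy
\be\label{e:introsing}
\mf u'=\frac{\mf B^{-1}(\bs-\bt)}{\ee\,\xi},
\eq
which is singular at $\xi=0$. The line $x=0$ is characteristic both for~\eqref{e:visc} and for~\eqref{e:cl}, so it is \emph{doubly characteristic} in the terminology of Bianchini and Spinolo~\cite{BS}. The behavior of $\mf u$ there depends on the signature of $D^2_{\mf u}e$, which varies from state to state. The second obstacle is compactness. No bound on the total variation is available, and the physical entropy is not a concave function of the conserved quantities.

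Our assumptions are stated in \S~\ref{ss:hyp}. Hypothesis~\ref{h:coerc} says that $\theta>0$ and that, after adding a linear function of $\mf u$, the energy is coercive and grows at least linearly. Hypothesis~\ref{h:res} excludes a resonance at infinite strain. It holds, for example, if $e$ is superquadratic or subquadratic in $\mf u$. Hypothesis~\ref{h:visc} concerns $\mf B$ and allows any constant symmetric positive definite matrix.

A gas can tear apart and leave a vacuum, and the statement must allow for this. Put $s_0:=\min\{s_-,s_+\}$ and let
\be\label{e:Q}
\mathcal Q:=\big\{\mf q\in\R^d:\ \mf u\mapsto e(\mf u,s_0)-\mf q\cdot\mf u\ \text{ is bounded below on }\D\big\}
\eq
be the convex set of loads that the material can sustain. If $e$ is superlinear in $\mf u$, then $\mathcal Q=\R^d$. We also need the traveling waves of the usual viscous system, in which $\bt=\bs+\mf B\mf v_x$. A wave of speed $\lambda\neq0$, written as a function of $y=t-x/\lambda$, satisfies
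\be\label{e:tw}
\mf B\dot{\mf u}=\lambda^2\mf u-\bs(\mf u,s)-\mf a,\qquad e(\mf u,s)=\tfrac12\lambda^2|\mf u|^2-\mf a\cdot\mf u+h
\eq
for some constants $\mf a\in\R^d$ and $h\in\R$.

\begin{theorem}\label{t:main}
Assume Hypotheses~\ref{h:coerc}, \ref{h:res} and~\ref{h:visc}. For all $(\mf u_\pm,\mf v_\pm,s_\pm)\in\D\times\R^d\times\R$ there is a function $(\mf u,\mf v,s)$ of $\xi=x/t$, defined almost everywhere, with the following properties.
\begin{itemize}
\item[a)] It equals $(\mf u_\pm,\mf v_\pm,s_\pm)$ for $\pm\xi$ large. For each $\delta>0$, its values on $\{|\xi|\ge\delta\}$ lie in a compact subset of $\D\times\R^d\times\R$. The functions $\mf u,\mf v,E,\bs,\bs\cdot\mf v$ are locally integrable on $\R$.
\item[b)] It is a distributional solution of~\eqref{e:cl} in each quadrant $\{t>0,\ \pm x>0\}$, it attains the data~\eqref{e:data}, and $s(x/t)$ is nondecreasing in $t$.
\item[c)] The fluxes have one-sided traces at $\xi=0$, in the sense of Lebesgue points. The two traces of the stress have a common value $\bs_0$, and the gap $\mf g:=\mf v(0+)-\mf v(0-)$ satisfies
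\be\label{e:gap}
(\bs_0-\mf q)\cdot\mf g\ge0\quad\text{for every }\mf q\in\mathcal Q .
\eq
In particular, $\mf g=\mf 0$ if $\bs_0$ is interior to $\mathcal Q$, as it always is for superlinear $e$. If $\mf g=\mf 0$, then~\eqref{e:cl} holds in the whole half-plane $t>0$.
\item[d)] For each $\lambda\ne0$ there are constants $\mf a,h$ and a compact connected set $K_\lambda\subset\D\times\R$, made of complete orbits of~\eqref{e:tw}, such that:
\begin{itemize}
\item[d1)] every limit point of $(\mf u,s)(\xi)$ as $\xi\to\lambda$ is a rest point lying in $K_\lambda$;
\item[d2)] the entropy maps $K_\lambda$ onto the interval with endpoints $s(\lambda\pm)$, and each of its level sets in $K_\lambda$ is a single point or a connected set of rest points;
\item[d3)] if $K_\lambda$ contains finitely many rest points, then the limits $(\mf u,s)(\lambda\pm)$ exist, and they either coincide or are joined by a finite chain of viscous shock profiles.
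\end{itemize}
\item[e)] On $\R\setminus\{0\}$ the measure $Ds$ is purely atomic. Thus entropy is produced only at shocks, of which there are at most countably many.
\end{itemize}
\end{theorem}

We comment on the scope of the theorem.
\begin{itemize}
\item Nothing is assumed about hyperbolicity, the multiplicity of the speeds, genuine nonlinearity, or the number and shape of the wells of $e$. The set $\D$ need not be convex.
\item Some coercivity is necessary. If $d=1$ and $\sigma=-u$, every self-similar solution satisfies $(1+\xi^2)u'=0$, so $u$ and $v$ are constant. If $\sigma=-u$ only near $u=0$, the same computation shows that a nonconstant solution must leave that neighborhood, however close the data are.
\item The gap cannot be avoided, as polytropic gases show. If $\mf g\ne\mf 0$, the two half-bodies separate with relative velocity $\mf g$, under the traction $\bs_0$.
\item We claim neither uniqueness nor bounded variation. Uniqueness fails already for gas dynamics with a general equation of state~\cite{Smith}.
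\item The admissibility criterion in d) is the purely viscous one, studied for $d=1$ in~\cite{Pego}. We do not treat heat conduction or capillarity, which may select other solutions.
\end{itemize}

In the isothermal case, existence does not require Hypothesis~\ref{h:res}.

\begin{proposition}\label{p:iso}
Let $\D\subseteq\R^d$ be open and connected. Let $W\in C^\infty(\D)$ have compact sublevel sets and satisfy $W(\mf u)/|\mf u|\to+\infty$ as $|\mf u|\to\infty$. Then every Riemann problem for
\be\label{e:iso}
\mf u_t=\mf v_x,\qquad \mf v_t=[\nabla W(\mf u)]_x
\eq
has a self-similar distributional solution in $t>0$ that equals the data for large $|\xi|$ and satisfies
$$
\big(W(\mf u)+\tfrac12|\mf v|^2\big)_t-\big(\nabla W(\mf u)\cdot\mf v\big)_x\le0 .
$$
If $W(\mf u)/|\mf u|^2\to+\infty$, the solution takes values in a compact subset of $\D\times\R^d$, and properties d) and e) hold with $e=W(\mf u)+s$.
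\end{proposition}

For a magnetized gas, condition~\eqref{e:gap} describes a vacuum region.

\begin{corol}\label{c:mhd}
Consider the ideal MHD equations~\eqref{e:mhd} for a polytropic gas, with nonzero normal magnetic field. For all Riemann data with positive density and temperature there is a self-similar entropy solution with properties a)--e). Either it solves the equations in the whole half-plane, or the gas splits in two parts separated by a vacuum. In the second case the gas pressure vanishes at both edges, and the magnetic field and the tangential electric field take the same values at the two edges.
\end{corol}

The hypotheses and the examples are in \S~\ref{s:hyp}. In \S~\ref{s:sing} we desingularize the profile equation, and in \S~\ref{s:match} we solve the viscous problem. The limit $\ee\to0^+$ is studied on the slow scale in \S~\ref{s:slow} and on the fast scale in \S~\ref{s:layers}. The main results are deduced in \S~\ref{s:proofs}. A variant of Sard's theorem, needed in \S~\ref{s:slow} and \S~\ref{s:layers}, is proved in \S~\ref{s:sard}.

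\subsection{Proof outline}
In~\cite{BS}, building on~\cite{BS:JDE}, Bianchini and Spinolo treat an equation of the form $\mf X'=\mf H(\mf X)/\alpha(\mf X)$, where $\alpha$ is the velocity of the medium relative to the wave. They pass to a fast variable $y$ with $dx/dy=\alpha$, which turns the singular set into an invariant one. They isolate slow components, whose equations contain $\alpha$ as a factor and are therefore regular in the original variable. Finally they attach the fast components and undo the change of variable. We follow the same plan with $\alpha=-\ee\xi$. Their center and slaving manifolds are local objects, and we replace them by global arguments.

{\sc Step 1.} In the fast variable we integrate from $\xi=\pm L$ towards $\xi=0$, which is reached at $y=+\infty$. The fast component $\mf u$ may fall into different wells or escape to infinity, so its final value need not exist and need not depend continuously on the initial point. The equations for $\mf v$ and $\bt$, however, contain the factor $\xi$. Their final values exist and are continuous functions of the initial point, and they are the only quantities that have to be matched at $\xi=0$.

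{\sc Step 2.} We solve the matching conditions by Brouwer degree. A combination of entropy estimates and finite-dimensional degree was used for Riemann problems in~\cite{Sever}, and degree was applied to a shooting map for steady viscous flows in~\cite{BMZ}.

{\sc Step 3.} As $\ee\to0^+$, certain integrated quantities converge to a curve. This curve lies in the image of the manifold $\mathcal M=\{\bt=\bs\}$ of equilibria of the fast system. The manifold may be very degenerate, but a lemma of Sard type shows that the curve is almost everywhere tangent to its image. We compare the tangency relation with a quadratic identity, \eqref{e:hidden} below, and obtain strong convergence. The identity supplies the convexity that $e$ lacks. In the isothermal case it comes from the fact that, in the variable $\xi^2$, half of a solution of~\eqref{e:iso} is a self-similar solution of the symmetric system $\mf u_t+[\nabla W(\mf u)]_x=\mf 0$. For $d=1$ this correspondence underlies the classical construction by convex envelopes, and for traveling waves the gradient structure is well known~\cite{AM,KuS}.

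{\sc Step 4.} We go back to the fast variable and recover the traveling waves inside each discontinuity.

\subsection{Notation}
Vectors and matrices are in boldface. The letters $C$ and $c$ stand for positive constants that may change from line to line.
\begin{itemize}
\item $\mf X'$ and $\dot{\mf X}$: derivatives with respect to $\xi$ and to the fast variable $y$.
\item $D\mf X$: the distributional derivative of a function of $\xi$, or the differential of a smooth map.
\item $\mf w:=(\mf u,\mf v,E)$ and $\mf f:=-(\mf v,\bs,\bs\cdot\mf v)$, so that~\eqref{e:cl} reads $\mf w_t+\mf f_x=\mf 0$.
\item $\mathcal S:=\D\times[s_0,+\infty[$.
\item $\mf z:=\mf B^{-1}(\bt-\bs)$, regarded as a function of $(\mf u,s,\bt)$.
\item $\bp$, $\mf a$, $h_{\mf k}$, $h$: see~\eqref{e:defs}. The maps $\bP$ and $\bG$: see~\eqref{e:Phi} and~\eqref{e:Gamma}.
\end{itemize}

\section{Hypotheses and examples}\label{s:hyp}
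\subsection{Hypotheses}\label{ss:hyp}
\begin{hyp}\label{h:coerc}
The set $\D$ is open and connected, $e\in C^\infty(\D\times\R)$ and $\theta>0$. For each $s_0\in\R$ there is $\boldsymbol\pi\in\R^d$ such that the restriction of $e+\boldsymbol\pi\cdot\mf u$ to $\D\times[s_0,+\infty[$ has compact sublevel sets and is bounded below by $c|\mf u|-C$.
\end{hyp}
\begin{hyp}\label{h:res}
For each $R>1$ there is $\rho\ge1$ such that, if $|\mf u|\ge\rho$, $|s|\le R$ and $1/R\le\xi^2\le R$, then
$$
\big|e-\tfrac12\xi^2|\mf u|^2\big|\le R|\mf u|\quad\Longrightarrow\quad|\bs-\xi^2\mf u|\ge R+\theta .
$$
\end{hyp}
This holds vacuously if $\D$ is bounded. It also holds vacuously if $e/|\mf u|^2$ tends to $+\infty$, or to $0$, as $|\mf u|\to\infty$, locally uniformly in $s$.
\begin{hyp}\label{h:visc}
The matrix $\mf B(\mf u,s)$ is smooth, symmetric and positive definite. The ratio of its largest to its smallest eigenvalue is bounded by a constant $\kappa$.
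\end{hyp}

\subsection{Normalizations}\label{ss:norm}
Adding an affine function of $\mf u$ to $e$ shifts $\bs$, $\bt$ and $\mathcal Q$ by the same constant vector. It affects neither the hypotheses nor the conclusions. We can therefore assume that
\be\label{e:norm}
\min_{\mathcal S}e=0,\qquad e\ge c|\mf u|-C\ \text{ on }\mathcal S,\qquad \mathcal S\cap\{e\le M\}\ \text{ is compact for every }M .
\eq
Since $\theta>0$, the minimum is attained at a point $(\mf u^*,s_0)$, and $\bs(\mf u^*,s_0)=\mf 0$.

Multiplying $\mf B$ by a smooth positive function only reparametrizes the orbits of~\eqref{e:tw}. We multiply it by $(1+|\bs|^2)^{1/2}\operatorname{tr}\mf B^{-1}$, and use the new matrix in~\eqref{e:visc}. Then $|\mf B^{-1}|\le(1+|\bs|^2)^{-1/2}$, so that
\be\label{e:z}
|\mf z|\le1+|\bt| .
\eq

\subsection{Application to solids with phase transitions}
Let $\mathcal W$ be the stored energy of a three-dimensional elastic body. A plane wave in the direction $\mf n$, superposed on a homogeneous deformation $\bar{\mf F}$, solves~\eqref{e:iso} with
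$$
W(\mf u)=\mathcal W(\bar{\mf F}+\mf u\otimes\mf n),\qquad \D=\{\mf u\in\R^3:\det(\bar{\mf F}+\mf u\otimes\mf n)>0\}.
$$
The set $\D$ is a half-space. Proposition~\ref{p:iso} applies as soon as $\mathcal W$ is smooth, superlinear, and tends to $+\infty$ as the determinant tends to $0$. No isotropy or rank-one convexity is needed, so multi-well energies of martensitic crystals are included.

\subsection{Application to van der Waals fluids}
Here $d=1$, the strain $u>b_0$ is the specific volume, and
$$
e=c_v\theta-\frac{a_0}{u},\qquad\theta=(u-b_0)^{-R_0/c_v}\exp(s/c_v),\qquad-\sigma=p=\frac{R_0\theta}{u-b_0}-\frac{a_0}{u^2},
$$
with positive constants $a_0,b_0,c_v,R_0$. Hypothesis~\ref{h:coerc} holds with $\pi=1$, and Hypothesis~\ref{h:res} holds because $e/u^2\to0$. Since $\mathcal Q\supseteq\,]-\infty,0]$, condition~\eqref{e:gap} gives $g\ge0$. It also shows that a gap can open only if the pressure at $x=0$ is not positive.

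\subsection{Application to the MHD equations}\label{ss:mhd}
Let $u_1>0$ be the specific volume, $\mf v=(v_1,\mf v_\perp)$ the velocity and $(\beta,\mf b)$ the magnetic field, where $\beta\ne0$ is constant and $\mf b\in\R^2$. In the mass coordinate the equations are
\be\label{e:mhd}
\begin{gathered}
u_{1t}=v_{1x},\qquad(u_1\mf b)_t=\beta\mf v_{\perp x},\qquad v_{1t}+\big(p+\tfrac12|\mf b|^2\big)_x=0,\qquad\mf v_{\perp t}=\beta\mf b_x,\\
\big(c_v\theta+\tfrac12|\mf v|^2+\tfrac12u_1|\mf b|^2\big)_t+\big((p+\tfrac12|\mf b|^2)v_1-\beta\,\mf b\cdot\mf v_\perp\big)_x=0,
\end{gathered}
\eq
with $p=R_0\theta/u_1$ and $\theta=u_1^{-R_0/c_v}\exp(s/c_v)$. Setting $\mf u_\perp:=u_1\mf b/\beta$, we obtain~\eqref{e:cl} on $\D=\{u_1>0\}\subset\R^3$, with
$$
e=c_v\theta+\frac{\beta^2|\mf u_\perp|^2}{2u_1},\qquad\bs=\big(-p-\tfrac12|\mf b|^2,\ \beta\mf b\big).
$$
Hypothesis~\ref{h:coerc} holds with $\boldsymbol\pi=(1,0,0)$. To check Hypothesis~\ref{h:res}, note that $p\ge\theta$ if $u_1\le R_0$, while $\theta\le C_R$ if $u_1\ge R_0$ and $|s|\le R$. Hence $p\ge\theta-C_R$, and the first component of $\bs-\xi^2\mf u$ gives
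$$
|\bs-\xi^2\mf u|\ge\theta-C_R+\frac{\beta^2|\mf u_\perp|^2}{2u_1^2}+\frac{u_1}{R}.
$$
The sum of the last two terms tends to $+\infty$ as $|\mf u|\to\infty$.

\section{The singular profile equation}\label{s:sing}
Throughout \S~\ref{s:sing}--\S~\ref{s:slow} we assume Hypotheses~\ref{h:coerc} and~\ref{h:visc}, with the normalizations of \S~\ref{ss:norm}. Hypothesis~\ref{h:res} is first used in \S~\ref{s:layers}.

\subsection{Self-similar solutions of~\eqref{e:visc}}
For functions of $\xi$, system~\eqref{e:visc} becomes
\be\label{e:slow}
\xi\mf u'+\mf v'=\mf 0,\qquad\xi\mf v'+\bt'=\mf 0,\qquad\xi E'+(\bt\cdot\mf v)'=0,\qquad\ee\mf v'=\mf z .
\eq
For $\xi\ne0$, given the first two equations, the third is equivalent to $e'=\bt\cdot\mf u'$. This in turn is equivalent to $\theta s'=(\bt-\bs)\cdot\mf u'$. We introduce the fast variable $y$ by $d\xi/dy=-\ee\xi$ and obtain the smooth autonomous system
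\be\label{e:fast}
\dot{\mf u}=\mf z,\qquad\dot s=\frac{\mf B\mf z\cdot\mf z}{\theta},\qquad\dot{\mf v}=-\xi\mf z,\qquad\dot\bt=\xi^2\mf z,\qquad\dot\xi=-\ee\xi .
\eq
The hyperplane $\xi=0$ is invariant. The system is unchanged under $(\xi,\mf v)\mapsto(-\xi,-\mf v)$, so every statement about $\xi>0$ has a mirror image for $\xi<0$.

\subsection{Fast variable analysis}
\begin{lemma}\label{l:fast}
Fix $\ee>0$. Every solution of~\eqref{e:fast} that starts with $(\mf u,s)\in\mathcal S$ exists for all $y\ge0$, keeps $(\mf u,s)$ in $\mathcal S$, and satisfies
\be\label{e:growth}
|\bt|+|\mf v|\le C,\qquad|\mf u|+e\le C(1+y).
\eq
The limits of $\bt$ and $\mf v$ as $y\to+\infty$ exist. They depend continuously on the initial point, including the initial value $\xi_0\in\R$ of $\xi$.
\end{lemma}
\begin{proof}
We have $\xi=\xi_0\exp(-\ee y)$, and $|\dot\bt|\le\xi^2(1+|\bt|)$ by~\eqref{e:z}. Gronwall's lemma gives
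$$
|\mf z|\le1+|\bt|\le(1+|\bt(0)|)\exp\big(\xi_0^2/2\ee\big).
$$
Since $\dot{\mf u}=\mf z$, $\dot{\mf v}=-\xi\mf z$ and $\dot e=\bt\cdot\mf z$, we obtain~\eqref{e:growth}, with $C$ locally uniform in the initial point. The entropy is nondecreasing in $y$. By~\eqref{e:norm}, the solution therefore stays in a compact set for bounded $y$, and so it is global. Finally, $|\dot\bt|+|\dot{\mf v}|\le C\exp(-\ee y)$. The two limits are thus attained locally uniformly in the initial point, and they inherit the continuity of the flow.
\end{proof}

\subsection{Return to the similarity variable}
Let $L>0$ and $\mf r_\pm\in\R^d$. Solve~\eqref{e:fast} with the two initial points
\be\label{e:shoot}
\xi=\pm L,\qquad(\mf u,\mf v,s)=(\mf u_\pm,\mf v_\pm,s_\pm),\qquad\bt=\bs(\mf u_\pm,s_\pm)+\mf r_\pm .
\eq
The substitution $y=\ee^{-1}\log(L/|\xi|)$ turns the two orbits into solutions of~\eqref{e:slow} on $]0,L]$ and on $[-L,0[$, which we call \emph{half-profiles}. Along them we define, for fixed $\mf k\in\R^d$,
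\be\label{e:defs}
\begin{gathered}
\bp=(\bp_1,\bp_2,\psi_3):=(\xi\mf u+\mf v,\ \xi\mf v+\bt,\ \xi E+\bt\cdot\mf v),\qquad\mf a:=\xi^2\mf u-\bt,\\
h_{\mf k}:=e+\tfrac12\xi^2|\mf u-\mf k|^2-\bt\cdot(\mf u-\mf k),\qquad h:=h_{\mf 0}.
\end{gathered}
\eq
These quantities satisfy the algebraic relations
\be\label{e:alg}
h_{\mf k}=h-\mf k\cdot\mf a+\tfrac12\xi^2|\mf k|^2,\qquad e=\tfrac12\xi^2|\mf u|^2-\mf a\cdot\mf u+h .
\eq

\begin{lemma}\label{l:back}
On each half-profile we have
\be\label{e:ids}
\bp'=\mf w,\qquad\mf a'=2\xi\mf u,\qquad-\ee\xi\theta s'=\mf B^{-1}(\bt-\bs)\cdot(\bt-\bs),
\eq
and
\be\label{e:hidden}
h_{\mf k}'=\xi|\mf u-\mf k|^2 .
\eq
The function $\mf w$ is integrable, the limits $\bt(0\pm)$ and $\mf v(0\pm)$ exist, and $\bp(0\pm)=(\mf v,\bt,\bt\cdot\mf v)(0\pm)$.
\end{lemma}
\begin{proof}
The identities follow by differentiation, using~\eqref{e:slow}, $\bt'=\xi^2\mf u'$ and $e'=\bt\cdot\mf u'$. By~\eqref{e:growth}, $|\mf w|\le C(1+\log(L/|\xi|))$. Hence $\mf w$ is integrable and $\xi\mf w\to\mf 0$ as $\xi\to0$. The limits of $\bt$ and $\mf v$ are given by Lemma~\ref{l:fast}.
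\end{proof}

We define the matching map
\be\label{e:Phi}
\bP(\mf r_-,\mf r_+):=\big(\bt(0+)-\bt(0-),\ \mf v(0+)-\mf v(0-)\big)\in\R^{2d}.
\eq
By Lemma~\ref{l:fast}, it is jointly continuous in $\mf r_\pm$ and the Riemann data. If $\bP=\mf 0$, then $\bp$ is absolutely continuous on $[-L,L]$ and $\bp'=\mf w$. The two half-profiles then form a distributional solution of~\eqref{e:slow} on $]-L,L[$, which we call a \emph{viscous fan}. Note that $\mf u$ and $s$ are not required to be continuous at $\xi=0$.

\section{Matching at the singular point}\label{s:match}
\subsection{A priori estimates}
\begin{lemma}\label{l:apriori}
Let the Riemann data range over a compact set on which $s_\pm\ge s_0$. There are $M$, $L$ and $C$, independent of $\ee$, such that every viscous fan on $[-L,L]$ with $|\mf r_\pm|\le1$ satisfies
\be\label{e:energy}
\int_{-L}^LE\,d\xi\le ML
\eq
and
\be\label{e:far}
\int_{3L/4}^L|\mf u-\mf u_+|^2\,d\xi+\sup_{[3L/4,L]}|s-s_+|\le C\sqrt\ee,
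\eq
together with the mirror estimate on $[-L,-3L/4]$. Moreover, there is $\ee_0>0$ such that $|\mf r_\pm|<1$ for all these fans when $\ee<\ee_0$.
\end{lemma}
\begin{proof}
{\sc Step 1:} we bound the energy. Integrating $\psi_3'=E$ gives
$$
\int_{-L}^LE\,d\xi=L(E_++E_-)+\bt(L)\cdot\mf v_+-\bt(-L)\cdot\mf v_- .
$$
By~\eqref{e:shoot}, this yields~\eqref{e:energy} with a constant $M>E_\pm$ that does not depend on $L\ge1$.

{\sc Step 2:} we choose $L$. The set $\mathcal K:=\mathcal S\cap\{e\le8M\}$ is compact and contains $(\mf u_\pm,s_\pm)$. Let $\mathcal K_0\subset\D$ be its projection and let $s_1$ be the maximum of $s$ on $\mathcal K$. There is $\Lambda>0$ such that
\be\label{e:taylor}
e(\mf k,s)-e(\mf u,s)+\bs(\mf u,s)\cdot(\mf u-\mf k)\le\Lambda|\mf u-\mf k|^2\quad\text{for }\mf u,\mf k\in\mathcal K_0,\ s\in[s_0,s_1].
\eq
Indeed, this is Taylor's formula when $|\mf u-\mf k|$ is small, and otherwise the left side is bounded. We fix $L\ge1$ with $L^2\ge8\Lambda$.

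{\sc Step 3:} we find a point where the viscous stress is small. By~\eqref{e:energy}, $e\le4M$ at some point of $[L/4,L/2]$. Since $s$ is nonincreasing on $]0,L]$, it follows that $s_+\le s\le s_1$ on $[L/2,L]$. Again by~\eqref{e:energy}, we have $(\mf u,s)\in\mathcal K$ on a subset of $[L/2,3L/4]$ of measure at least $L/8$. This subset contains a point $\bar\xi$ where $|s'|\le8(s_1-s_0)/L$. The last identity in~\eqref{e:ids} gives $|\bt-\bs|\le C\sqrt\ee$ at $\bar\xi$.

{\sc Step 4:} we prove~\eqref{e:far}. Integrate~\eqref{e:hidden} over $[\bar\xi,L]$ with $\mf k=\mf u_+$. Denoting values at $\bar\xi$ by a bar and using~\eqref{e:taylor}, we get
\begin{align*}
\int_{\bar\xi}^L\xi|\mf u-\mf u_+|^2d\xi+\tfrac12\bar\xi^2|\bar{\mf u}-\mf u_+|^2
&=e(\mf u_+,s_+)-e(\bar{\mf u},\bar s)+\bar\bt\cdot(\bar{\mf u}-\mf u_+)\\
&\le e(\mf u_+,s_+)-e(\mf u_+,\bar s)+\Lambda|\bar{\mf u}-\mf u_+|^2+C\sqrt\ee .
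\end{align*}
Here $\bar\xi^2/2\ge\Lambda$, and $e(\mf u_+,\bar s)-e(\mf u_+,s_+)\ge c(\bar s-s_+)$ because $\theta>0$. Since $s$ is monotone, \eqref{e:far} follows.

{\sc Step 5:} we prove the last assertion. Suppose that there are fans with $\ee_n\to0$ and, say, $|\mf r_{+,n}|=1$. We may assume that their initial points~\eqref{e:shoot} converge. On a short interval $[0,y_0]$, the orbits converge to an orbit of~\eqref{e:fast} with $\ee=0$ and $\mf z(0)\ne\mf 0$. Their entropy therefore increases on $[0,y_0]$ by an amount bounded away from zero. But $y_0$ corresponds to $\xi=L\exp(-\ee_ny_0)$, which exceeds $3L/4$ for large $n$. This contradicts~\eqref{e:far}.
\end{proof}

\subsection{Existence of viscous fans}
\begin{theorem}\label{t:fan}
For any Riemann data there are $L$ and $\ee_0$ such that, for every $\ee\in\,]0,\ee_0[$, there is a viscous fan on $[-L,L]$ with $|\mf r_\pm|<1$. It satisfies~\eqref{e:energy} and~\eqref{e:far}.
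\end{theorem}
\begin{proof}
Join each of the two data to $(\mf u^*,\mf 0,s_0)$ by a path in $\D\times\R^d\times[s_0,+\infty[$. Apply Lemma~\ref{l:apriori} to these paths and fix $\ee<\ee_0$. Let $\Omega$ be the open unit ball of $\R^d$. As the data move along the paths, $\bP$ has no zero on $\partial(\Omega\times\Omega)$, so its degree on $\Omega\times\Omega$ with respect to $\mf 0$ is constant. It suffices to show that this degree is nonzero when both data equal $(\mf u^*,\mf 0,s_0)$.

For these data, let $\mf T_\ell(\mf r)$ and $\mf V_\ell(\mf r)$ be the limits of $\bt$ and $\mf v$ along the orbit that starts with $\xi=\ell\in[0,L]$ and $\bt=\mf r$. Both vanish at $\mf r=\mf 0$. Since $\psi_3(\ell)=0$, we have
\be\label{e:sign}
\mf T_\ell(\mf r)\cdot\mf V_\ell(\mf r)=-\int_0^\ell E\,d\xi<0\qquad\text{if }\ell>0\text{ and }\mf r\ne\mf 0 .
\eq
The inequality is strict because $e\ge0$ and $\mf v'(\ell)\ne\mf 0$. Also, $\mf T_0$ is the identity, because $\bt$ is constant on the hyperplane $\xi=0$. By Lemma~\ref{l:fast}, $\ell\mapsto\mf T_\ell$ is a homotopy, and it has no zero on $\partial\Omega$. Hence $\mf T:=\mf T_L$ has degree $1$ on $\Omega$.

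For $\mu\in[0,1]$, set $\mf V^\mu:=(1-\mu)\mf V_L-\mu\mf T$ and
$$
\bP^\mu(\mf r_-,\mf r_+):=\big(\mf T(\mf r_+)-\mf T(\mf r_-),\ \mf V^\mu(\mf r_+)+\mf V^\mu(\mf r_-)\big).
$$
The mirror symmetry gives $\bP^0=\bP$. At a zero of $\bP^\mu$ we have
$$
\mf T(\mf r_+)\cdot\mf V^\mu(\mf r_+)+\mf T(\mf r_-)\cdot\mf V^\mu(\mf r_-)=0,
$$
and~\eqref{e:sign} forces $\mf r_\pm=\mf 0$. Thus $\bP$ has the same degree as $\bP^1$. The latter is the product map $\mf T\times\mf T$ followed by a linear isomorphism, so its degree is $\pm1$.
\end{proof}

\section{The slow manifold $\mathcal M$}\label{s:slow}
Let $\ee_n\to0^+$. We mark with the index $n$ the fans given by Theorem~\ref{t:fan} and the quantities attached to them. We argue on $]0,L]$, the other half being symmetric.

\subsection{The limit curve}
By~\eqref{e:norm} and~\eqref{e:energy}, $\mf w_n$ is bounded in $L^1(-L,L)$ and $\mf v_n$ is bounded in $L^2(-L,L)$. The values at $\xi=L$ of all the quantities in~\eqref{e:defs} are bounded. We deduce the following.
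\begin{itemize}
\item The functions $\bp_n$ are bounded in $W^{1,1}(-L,L)$. Hence $\xi\mf u_n=\bp_{1,n}-\mf v_n$ is bounded in $L^2$.
\item By~\eqref{e:ids}, the functions $\mf a_n$ are bounded in $H^1(0,L)$.
\item By~\eqref{e:hidden}, the functions $h_n$ are nondecreasing, bounded above, and bounded on $[\delta,L]$ for each $\delta>0$.
\item The functions $s_n$ are nonincreasing and bounded on $[\delta,L]$. Indeed, $e_n\le ML/\delta$ at some point of $]0,\delta]$, and there $s_n$ is bounded by~\eqref{e:norm}.
\end{itemize}
By Helly's theorem we may assume that $\bp_n$, $\mf a_n$, $h_n$, $s_n$ converge pointwise, and that $\mf a_n$ converges uniformly. From now on $\bp$, $\mf a$, $h$, $s$ denote the limits. The curve
$$
\bg(\xi):=\big(\xi,s(\xi),\mf a(\xi),h(\xi)\big)
$$
is differentiable almost everywhere. At its points of differentiability we \emph{define}
\be\label{e:defu}
\mf u(\xi):=\frac{\mf a'(\xi)}{2\xi}.
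\eq
By~\eqref{e:alg} and~\eqref{e:hidden}, the function $h-\mf k\cdot\mf a+\xi^2|\mf k|^2/2$ is nondecreasing for every $\mf k\in\R^d$. Differentiating at such a point $\xi$ and then choosing $\mf k=\mf u(\xi)$, we obtain the first of the two inequalities
\be\label{e:ineq}
h'\ge\xi|\mf u|^2,\qquad s'\le0 .
\eq

\subsection{Motion on $\mathcal M$}
For $\ee=0$, the equilibria of~\eqref{e:fast} form the manifold $\mathcal M:=\{\bt=\bs\}$. On $\mathcal M$, the quantities $(\xi,s,\mf a,h)$ are given by the smooth map
\be\label{e:Gamma}
\bG(\xi,s,\mf u):=\big(\xi,\ s,\ \xi^2\mf u-\bs,\ e+\tfrac12\xi^2|\mf u|^2-\bs\cdot\mf u\big),
\eq
defined on $]0,L[\,\times\R\times\D$. Its components satisfy $h=e-\xi^2|\mf u|^2/2+\mf a\cdot\mf u$. When we differentiate this relation, the coefficient of $d\mf u$ is $\bs-\xi^2\mf u+\mf a=\mf 0$. Hence every vector $(d\xi,ds,d\mf a,dh)$ in the range of $D\bG(\xi,s,\mf u)$ satisfies
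\be\label{e:contact}
dh=\theta\,ds-\xi|\mf u|^2\,d\xi+\mf u\cdot d\mf a .
\eq
A point may have many preimages under $\bG$, even a continuum. The next lemma shows that this almost never happens along $\bg$.

\begin{lemma}\label{l:key}
For almost every $\xi\in\,]0,L[$ the following holds: if $\hat{\mf u}\in\D$ and $\bG(\xi,s(\xi),\hat{\mf u})=\bg(\xi)$, then $\hat{\mf u}=\mf u(\xi)$ and $s'(\xi)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:sard}, for almost every $\xi$ the vector $\bg'(\xi)$ lies in the range of $D\bG$ at every preimage of $\bg(\xi)$. Then~\eqref{e:contact} and~\eqref{e:defu} give
$$
h'=\theta(\hat{\mf u},s)\,s'-\xi|\hat{\mf u}|^2+2\xi\,\hat{\mf u}\cdot\mf u .
$$
We rewrite this as
$$
\big(h'-\xi|\mf u|^2\big)+\theta(\hat{\mf u},s)(-s')+\xi|\hat{\mf u}-\mf u|^2=0 .
$$
By~\eqref{e:ineq} the three terms are nonnegative, so all of them vanish.
\end{proof}

\subsection{Strong convergence}
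\begin{theorem}\label{t:conv}
Set $\mf v:=\bp_1-\xi\mf u$. For almost every $\xi\in\,]-L,L[$ we have $\mf u(\xi)\in\D$ and $s'(\xi)=0$. Along a subsequence,
\be\label{e:conv}
(\mf u_n,\mf v_n,s_n,\bt_n)\to\big(\mf u,\mf v,s,\bs(\mf u,s)\big)\quad\text{almost everywhere.}
\eq
Moreover, $(\mf u,\mf v,s)=(\mf u_\pm,\mf v_\pm,s_\pm)$ for $3L/4<\pm\xi<L$.
\end{theorem}
\begin{proof}
The functions $\omega_n:=e_n+|s_n'|$ are bounded in $L^1(\delta,L)$ for each $\delta>0$. Fix a point $\xi$ as in Lemma~\ref{l:key}, and any subsequence along which $\omega_n(\xi)$ is bounded. Along it, $(\mf u_n,s_n)(\xi)$ stays in a compact set by~\eqref{e:norm}, and $(\bt_n-\bs_n)(\xi)\to\mf 0$ by~\eqref{e:ids}. Every limit point $\hat{\mf u}$ of $\mf u_n(\xi)$ therefore belongs to $\D$ and satisfies $\bG(\xi,s(\xi),\hat{\mf u})=\bg(\xi)$. By Lemma~\ref{l:key}, $\mf u_n(\xi)\to\mf u(\xi)$ along the subsequence.

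By Fatou's lemma, such a subsequence exists for almost every $\xi$. This shows that $\mf u\in\D$, $s'=0$ and $\mf a=\xi^2\mf u-\bs(\mf u,s)$ almost everywhere. The argument also shows that, for each $R$,
$$
\mf 1_{\{\omega_n\le R\}}\,|\mf u_n-\mf u|\to0\quad\text{almost everywhere.}
$$
The set $\{\omega_n>R\}\cap[\delta,L]$ has measure at most $C_\delta/R$. Hence $\mf u_n\to\mf u$ in measure, and almost everywhere along a subsequence. The relations $\mf v_n=\bp_{1,n}-\xi\mf u_n$ and $\bt_n=\xi^2\mf u_n-\mf a_n$ complete the proof of~\eqref{e:conv}.

Finally, on $]3L/4,L[$, estimate~\eqref{e:far} gives $\mf u=\mf u_+$, $s=s_+$ and
$$
\bp_1(\xi)=L\mf u_++\mf v_+-\lim_n\int_\xi^L\mf u_n=\xi\mf u_++\mf v_+ .
$$
Thus $\mf v=\mf v_+$ there.
\end{proof}

We regard $(\mf u,\mf v,s)$ as defined on the set of full measure where~\eqref{e:conv} holds, and we extend it by the data to $|\xi|\ge L$.

\section{Shock layers}\label{s:layers}
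In this section we also assume Hypothesis~\ref{h:res}.

\subsection{Uniform bounds}
\begin{lemma}\label{l:bounded}
For each $\delta>0$, the values of $(\mf u_n,s_n)$ on $[\delta,L]$ lie in a compact subset of $\mathcal S$ that does not depend on $n$.
\end{lemma}
\begin{proof}
Choose $R>1$ such that $|s_n|\le R$, $|\mf a_n|+|h_n|\le R$ and $1/R\le\xi^2\le R$ on $[\delta,L]$. Let $\rho$ be given by Hypothesis~\ref{h:res}. At a point where $|\mf u_n|\ge\rho$, relation~\eqref{e:alg} gives $|e_n-\xi^2|\mf u_n|^2/2|\le R|\mf u_n|$. Therefore
$$
|\mf B\mf z_n|=|\bt_n-\bs_n|\ge|\xi^2\mf u_n-\bs_n|-|\mf a_n|\ge\theta_n .
$$
Since $\mf B\mf z\cdot\mf z\ge|\mf B\mf z||\mf z|/\kappa$, system~\eqref{e:fast} yields $|\dot{\mf u}_n|\le\kappa\dot s_n$ at such a point. Integrating from $\xi=L$, we conclude that
$$
|\mf u_n|\le\max\{\rho,|\mf u_+|\}+2\kappa R\quad\text{on }[\delta,L].
$$
Then $e_n$ is bounded by~\eqref{e:alg}, and~\eqref{e:norm} gives the claim.
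\end{proof}
In particular, $\mf a_n$ and $h_n$ are uniformly Lipschitz on $[\delta,L]$, and they converge uniformly there.

\subsection{Traveling waves}
Every sequence of closed subsets of a separable metric space has a subsequence that converges in the sense of Kuratowski. We may thus assume that the graphs of $(\mf u_n,s_n)$ over $]0,L[$ converge to a relatively closed set $K$. This means that $K$ contains all limits of points of the graphs along subsequences, and that each point of $K$ is such a limit along the whole sequence. Let $K_\lambda$ be the section of $K$ at $\xi=\lambda$.

\begin{lemma}\label{l:layers}
For $0<\lambda<L$, the set $K_\lambda$ has the properties listed in part d) of Theorem~\ref{t:main}, with the constants $\mf a(\lambda)$ and $h(\lambda)$.
\end{lemma}
\begin{proof}
The set $K_\lambda$ is compact and nonempty by Lemma~\ref{l:bounded}.

{\sc Step 1:} it is made of orbits. Let $P=\lim(\mf u_n,s_n)(\xi_n)$ with $\xi_n\to\lambda$. Shift the fast variable so that $\xi=\xi_n\exp(-\ee_ny)$. On bounded intervals of $y$ we have $\xi\to\lambda$, and the orbits stay in a compact set. They therefore converge locally uniformly to the orbit of~\eqref{e:fast} with $\ee=0$, $\xi=\lambda$ and $\bt=\lambda^2\mf u-\mf a(\lambda)$ that passes through $P$. This orbit is complete and lies in $K_\lambda$. By~\eqref{e:alg}, it solves~\eqref{e:tw}.

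{\sc Step 2:} we prove d1). At a point $\xi$ where~\eqref{e:conv} holds, $(\mf u,s)(\xi)$ belongs to $K_\xi$ and $\xi^2\mf u-\bs=\mf a(\xi)$. It remains to let $\xi\to\lambda$, using that $K$ is closed and $\mf a$ is continuous.

{\sc Step 3:} we prove connectedness and d2). Let $P$ and $\tilde P$ be points of $K_\lambda$, obtained from sequences $\xi_n$ and $\tilde\xi_n$. Along a subsequence, the arcs of $(\mf u_n,s_n)$ between $\xi_n$ and $\tilde\xi_n$ converge in the Hausdorff distance. The limit is a connected subset of $K_\lambda$ containing $P$ and $\tilde P$. Since $s_n$ is monotone, the entropy on this subset lies between its values at $P$ and $\tilde P$. Hence $K_\lambda$ is connected, and so is each level set of the entropy in $K_\lambda$.

Monotonicity also shows that the entropy on $K_\lambda$ lies in $[s(\lambda+),s(\lambda-)]$. Both endpoints are attained, by Step~2. Finally, suppose that $P$ is not a rest point and that $\tilde P$ has the same entropy. The entropy increases strictly along the orbit through $P$. By Step~1 and the monotonicity of $s_n$, the value of $y$ that corresponds to $\tilde\xi_n$ must tend to $0$. Thus $\tilde P=P$.

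{\sc Step 4:} we prove d3). If there are finitely many rest points, each level set is a single point. The entropy is then a homeomorphism of $K_\lambda$ onto $[s(\lambda+),s(\lambda-)]$. In particular, the one-sided limits of $(\mf u,s)$ exist. Along a nonconstant orbit the entropy is strictly monotone, so the orbit converges at both ends, necessarily to rest points. The arc of $K_\lambda$ between two consecutive rest points is therefore a heteroclinic orbit.
\end{proof}

\subsection{Entropy production}
\begin{lemma}\label{l:atomic}
The measure $Ds$ is purely atomic on $]0,L[$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. Since $s'=0$ almost everywhere, the non-atomic part of $Ds$ on $]\delta,L[$ is carried by a Lebesgue null Borel set $N$ of continuity points of $s$. Let $X(\zeta)$ be the inverse of the increasing function $\zeta=\xi-s(\xi)$, extended by constants across the jumps. Then $X$ is Lipschitz, the set $X^{-1}(N)$ has Lebesgue measure $|Ds|(N)$, and $dX/d\zeta=0$ almost everywhere on it. Consider the Lipschitz curve
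$$
\zeta\mapsto\big(X,\ X-\zeta,\ \mf a(X),\ h(X)\big).
$$
On $X^{-1}(N)$ it equals $\bg(X)$, which lies in the image of $\bG$ by d1). Its derivative is $(0,-1,\mf 0,0)$ almost everywhere on this set. That vector violates~\eqref{e:contact}, because $\theta>0$. By Lemma~\ref{l:sard}, $X^{-1}(N)$ is a null set.
\end{proof}

\section{Proof of the main results}\label{s:proofs}
\subsection{The limit equations}\label{ss:limit}
This paragraph does not use Hypothesis~\ref{h:res}. Let $\mf w$ and $\mf f$ be computed from the limit $(\mf u,\mf v,s)$. By Fatou's lemma, $\mf w\in L^1(-L,L)$. By~\eqref{e:conv},
\be\label{e:psi}
\bp=\xi\mf w-\mf f\quad\text{almost everywhere.}
\eq
Since $\bp$ is bounded, $\mf f$ is integrable as well. The measures $\mf w_n\,d\xi$ converge weakly to $D\bp$ on $]-L,L[$. We set
$$
\mf m=(\mf m_1,\mf m_2,m_3):=D\bp-\mf w\,d\xi .
$$
This measure vanishes near $\pm L$, where the limit is constant, and we extend it by zero. By~\eqref{e:psi}, in the sense of distributions on $t>0$,
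\be\label{e:defect}
\mf w_t+\mf f_x=\frac1t\big[\mf w-D(\xi\mf w-\mf f)\big]=-\frac1t\,\mf m,
\eq
where the distributions on the right are composed with $\xi=x/t$. Since $\mf v_n$ and $\xi\mf u_n$ are bounded in $L^2$, we have
\be\label{e:m12}
\mf m_2=\mf 0,\qquad\mf m_1\ \text{is concentrated at }\xi=0 .
\eq
For $\mf q\in\mathcal Q$, the functions $E_n-\mf q\cdot\mf u_n$ are uniformly bounded below, because $s_n\ge s_0$. Fatou's lemma gives
\be\label{e:m3}
m_3-\mf q\cdot\mf m_1\ge0\quad\text{for every }\mf q\in\mathcal Q .
\eq

We turn to the traces. By~\eqref{e:psi},
$$
\frac1r\int_{-r}^r|\mf f+\bp|\,d\xi\le\int_{-r}^r|\mf w|\,d\xi\to0\quad\text{as }r\to0^+ .
$$
Thus $(\mf v,\bs,\bs\cdot\mf v)$ has the one-sided Lebesgue limits $\bp(0\pm)$. In particular, it tends to $\bp(0\pm)$ along suitable sequences, so $\psi_3(0\pm)=\bp_2(0\pm)\cdot\bp_1(0\pm)$. Since $\mf m_2=\mf 0$, the two traces of $\bs$ have a common value $\bs_0$, and
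\be\label{e:atoms}
\mf m_1(\{0\})=\mf g,\qquad m_3(\{0\})=\bs_0\cdot\mf g .
\eq
Together with~\eqref{e:m3}, this proves~\eqref{e:gap}.

\subsection{Proof of Theorem~\ref{t:main}}
Property a) follows from Theorem~\ref{t:conv}, Lemma~\ref{l:bounded}, the formula $\mf v=\bp_1-\xi\mf u$ and \S~\ref{ss:limit}. It implies that the $L^1$ distance between $\mf w(\cdot/t)$ and the initial datum is $O(t)$.

By Lemma~\ref{l:bounded}, the functions $\mf w_n$ are uniformly bounded away from $\xi=0$. Hence $\mf m$ is concentrated at $\xi=0$. Property b) follows from~\eqref{e:defect} and from the fact that $s$ is nonincreasing in $|\xi|$ on each half-line.

The traces and~\eqref{e:gap} were obtained in \S~\ref{ss:limit}. If $\bs_0$ is interior to $\mathcal Q$, we take $\mf q=\bs_0+\delta\mf g$ with $\delta>0$ small and find $\mf g=\mf 0$. If $\mf g=\mf 0$, then $\mf m=\mf 0$ by~\eqref{e:atoms}. This proves c).

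Properties d) and e) are Lemmas~\ref{l:layers} and~\ref{l:atomic} for $0<|\xi|<L$. They are trivial for $|\xi|>3L/4$, where the solution is constant. \qed

\subsection{Proof of Proposition~\ref{p:iso}}
Take $e=W(\mf u)+s$, $s_\pm=0$ and any $\mf B$ as in Hypothesis~\ref{h:visc}. Hypothesis~\ref{h:coerc} holds and $\mathcal Q=\R^d$, so $\mf g=\mf 0$ by~\eqref{e:gap}. Relations~\eqref{e:m12}--\eqref{e:atoms} give $\mf m_1=\mf m_2=\mf 0$ and $m_3\ge0$. By~\eqref{e:defect}, system~\eqref{e:iso} holds in $t>0$, and
$$
\big(W+\tfrac12|\mf v|^2\big)_t-(\nabla W\cdot\mf v)_x\le-s_t\le0 .
$$
Here $s$ is locally integrable because $0\le s\le e+C$.

If $W$ is superquadratic, then Hypothesis~\ref{h:res} holds, which gives d) and e). Moreover, $\mf a_n$ is bounded and $h_n$ is bounded above on the whole interval. Hence~\eqref{e:alg} yields $W(\mf u_n)\le C(1+|\mf u_n|^2)$. This confines $\mf u_n$ to a compact subset of $\D$, and then $\mf v_n=\bp_{1,n}-\xi\mf u_n$ is bounded too. \qed

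\subsection{Proof of Corollary~\ref{c:mhd}}
By \S~\ref{ss:mhd}, Theorem~\ref{t:main} applies. We use the original energy, without the normalization of \S~\ref{ss:norm}. Consider the closed convex set
$$
\mathcal Q_0:=\Big\{(q_1,\mf q_\perp):\ q_1+\frac{|\mf q_\perp|^2}{2\beta^2}\le0\Big\}.
$$
It is contained in $\mathcal Q$, because
$$
\frac{\beta^2|\mf u_\perp|^2}{2u_1}-\mf q_\perp\cdot\mf u_\perp\ge-\frac{u_1|\mf q_\perp|^2}{2\beta^2}.
$$
It contains all values of $\bs$, and hence $\bs_0$. We can thus write $\bs_0=(-p_0-|\mf b_0|^2/2,\ \beta\mf b_0)$, where $p_0\ge0$ and $\mf b_0$ are the common traces of $p$ and $\mf b$.

Suppose that $\mf g\ne\mf 0$. By~\eqref{e:gap}, $\bs_0$ lies on $\partial\mathcal Q_0$ and $\mf g$ is an outer normal there. In other words,
$$
p_0=0,\qquad\mf g=g_1\,(1,\ \mf b_0/\beta),\qquad g_1>0 .
$$
The two parts of the gas therefore move apart with speed $g_1$, at zero pressure. The relation $g_1\mf b_0-\beta\mf g_\perp=\mf 0$ says that $v_1\mf b-\beta\mf v_\perp$ has the same trace on both sides. Up to a rotation, this vector is the tangential electric field. \qed

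\section{A Sard lemma along curves}\label{s:sard}
For $m=1$ and $\bg(\xi)=\xi$, the next statement is the Morse--Sard theorem. The proof adapts the classical induction on the dimension, as presented in~\cite[\S3]{Milnor}.

\begin{lemma}\label{l:sard}
Let $\mathcal N$ be a smooth second countable manifold, let $\bG:\mathcal N\to\R^m$ be of class $C^\infty$, and let $\bg$ be any map from an interval to $\R^m$. Call a pair $(\xi,P)$ \emph{bad} if $\bG(P)=\bg(\xi)$, the derivative $\bg'(\xi)$ exists, and $\bg'(\xi)$ is not in the range of $D\bG(P)$. Then the set of those $\xi$ that belong to a bad pair has Lebesgue measure zero.
\end{lemma}
\begin{proof}
We use induction on $k=\dim\mathcal N$. If $k=0$, then $\mathcal N$ is countable. For each $P$, the points where $\bg=\bG(P)$ and $\bg'\ne\mf 0$ are isolated, so they are countable as well.

Let $k\ge1$. It suffices to treat, for each $r$, the points $P$ where $D\bG$ has rank exactly $r$. These points are covered by countably many closed coordinate cubes on which, after a permutation of the coordinates of $\R^m$,
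$$
\bG(\mf x,\mf y)=\big(\mf x,\bphi(\mf x,\mf y)\big),\qquad\mf x\in\R^r,\quad\mf y\in\R^{k-r}.
$$
Fix one such cube. At its points of rank $r$ we have $\partial_{\mf y}\bphi=0$. We call such a point \emph{flat} if $\partial^\nu_{\mf y}\bphi=\mf 0$ there for all multi-indices with $|\nu|\ge1$. If $r=k$, every point is flat.

{\sc Step 1:} points that are not flat. By considering a nonzero derivative of least order, we see that each such point lies on one of the countably many hypersurfaces
$$
\{\partial^\nu_{\mf y}\varphi_i=0,\ \nabla\partial^\nu_{\mf y}\varphi_i\ne\mf 0\},\qqu|\nu|\ge1 .
$$
A pair that is bad for $\bG$ is also bad for the restriction of $\bG$ to a hypersurface through $P$. The induction hypothesis therefore applies.

{\sc Step 2:} flat points. Let $P=(\mf x,\mf y)$ be flat, and let $\tilde P=(\tilde{\mf x},\tilde{\mf y})$ be any point of the cube. Add and subtract $\bphi(\mf x,\tilde{\mf y})$. The mean value theorem in $\mf x$ and Taylor's formula in $\mf y$ give
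\be\label{e:flat}
\big|\bphi(\tilde P)-\bphi(P)-\partial_{\mf x}\bphi(P)(\tilde{\mf x}-\mf x)\big|\le C|\tilde P-P|\,|\tilde{\mf x}-\mf x|+C|\tilde P-P|^{k+1},
\eq
where $C$ depends only on the cube.

Write $\bg=(\bg_1,\bg_2)$ with $\bg_1\in\R^r$. If $(\xi,P)$ is bad, then $\bg_2'(\xi)\ne\partial_{\mf x}\bphi(P)\bg_1'(\xi)$. Hence there is an integer $j\ge1$ such that, whenever $|\tilde\xi-\xi|\le1/j$,
\be\label{e:transv}
\begin{gathered}
|\bg_1(\tilde\xi)-\bg_1(\xi)|\le j|\tilde\xi-\xi|,\\
\big|\bg_2(\tilde\xi)-\bg_2(\xi)-\partial_{\mf x}\bphi(P)\big(\bg_1(\tilde\xi)-\bg_1(\xi)\big)\big|\ge|\tilde\xi-\xi|/j .
\end{gathered}
\eq
It suffices to consider the bad pairs for which $P$ is flat, \eqref{e:transv} holds with a fixed $j$, and $\xi$ lies in a fixed interval of length $1/j$. For two such pairs, \eqref{e:flat} and~\eqref{e:transv} give
$$
|\tilde\xi-\xi|/j\le Cj|\tilde P-P|\,|\tilde\xi-\xi|+C|\tilde P-P|^{k+1}.
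$$
If $|\tilde P-P|\le1/(2Cj^2)$, it follows that $|\tilde\xi-\xi|\le2Cj|\tilde P-P|^{k+1}$.

Now divide the cube into $O(\delta^{-k})$ cubes of diameter at most $\delta$, with $\delta$ small. The values of $\xi$ that come from one small cube lie in an interval of length $O(\delta^{k+1})$. The set under consideration therefore has outer measure $O(\delta)$, and we conclude by letting $\delta\to0^+$.
\end{proof}

\end{document}
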